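# Satellite Peaks of a Trapped Mott Insulator in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the three-dimensional Bose-Hubbard model in a parabolic trap, at fixed couplings and arbitrarily large atom number. We prove that the shell around a large Mott core is coherent across the whole cloud, and that the resulting satellite peaks in the momentum distribution survive the thermodynamic limit. At momenta of order $Q/R$, where $R$ is the cloud radius, their total relative height is of order $1/Q$, until $Q$ reaches the ratio of the radius to the shell thickness. In the same strong-coupling regime, a cloud without a Mott core gives at most order $1/Q^2$. The decay law of the satellites therefore certifies a Mott core, although their mere presence does not.

---

The competition between superfluid and Mott-insulating order of lattice bosons [1] became an experimental subject with ultracold atoms in optical lattices [2,3]. In units of the hopping amplitude and the lattice constant, the trapped gas is described by

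$$
H=-\sum_{\langle xy\rangle}(a_x^\dagger a_y+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1)-\sum_x[\nu(x)-6]\,n_x,\qquad \nu(x)=\lambda\Big(1-\frac{|x|^2}{R^2}\Big).\tag{1}
$$

Here $x\in\mathbb Z^3$, and $\nu$ is the local chemical potential measured from the bottom of the band. We assume $1\le\lambda\le U/4$ throughout. This range includes superfluid clouds at small $\lambda$, and at large $\lambda$ a unit-filling Mott core inside a shell of thickness $\sim R/\lambda$. Ideal time-of-flight expansion measures, up to a Wannier envelope,

$$
n_{\bf k}=\sum_{x,y}e^{i{\bf k}(x-y)}\rho(x,y),\qquad \rho(x,y)=\langle a_x^\dagger a_y\rangle .
$$

Kashurnikov, Prokof'ev and Svistunov [4] found satellites of the central peak of $n_{\bf k}$ in simulations of about $10^3$ atoms. They explained them by a model shell-shaped condensate and proposed them as a signature of the Mott transition. Later numerical work found satellites without a Mott plateau and attributed them to finite size [5–7]. This leaves two questions. Do the satellites exist in a large system? Is there a property of them that cannot occur without a Mott core?

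Mean-field treatments of the shell [8] assume its coherence. Reflection positivity proves condensation of hard-core bosons at half filling [9], but it does not apply in a trap. Recent proofs of long-range order in the uniform dilute hard-sphere gas [10] and in the fermionic Hubbard model [11] do not cover Eq. (1).

In this Letter we answer both questions for the model (1), with no local-density approximation and no assumption of condensation. Let $\Psi$ be a ground state of $H$ on Fock space, with energy $E$ and particle number $N$. We will see that, at fixed $U$ and $\lambda$, every sequence $R\to\infty$ has a subsequence along which $R^{-6}n_{{\bf q}/R}$ converges, locally uniformly and with all derivatives. Call any such limit $P({\bf q})$ a line shape, and let $\bar P(q)$ be its angular average. We measure the fine structure by the total rise

$$
F(Q)=\frac1{P(0)}\int_{Q/2}^{4Q}\max\{\bar P'(q),0\}\,dq ,\tag{2}
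$$

which vanishes if the peak falls off monotonically.

**Theorem.** *There are positive constants $c,C,Q_0$, independent of $U$ and $\lambda$, such that every line shape has the following properties.*

1. *$c\lambda^{-2}\le P(0)\le C\lambda^{-2}$.*
2. *$F(Q)\le C\min(1/Q,\ \lambda/Q^2)$ for all $Q\ge Q_0$.*
3. *If $Q_0\le Q\le\lambda$, then $F(Q)\ge c/Q$, and $\bar P$ has at least $cQ^{2/3}$ local maxima in $(Q/2,4Q)$.*
4. *Fix a direction ${\bf e}$. For all but at most $C$ of the values $Q=2^m\in[Q_0,\lambda/2]$, the cut $P(q{\bf e})$ has a local maximum in $(Q/2,4Q)$, and its total rise there is at least $cP(0)/Q$.*

We first bound the density matrix in real space and then pass to momentum space. Constants $c,C$ may change from line to line but never depend on $U,\lambda,R$. By the Perron–Frobenius theorem, $\Psi$ is a positive function of the particle positions. For the same reason, the Hamiltonian $H_{N'}$ of any number $N'$ of *distinguishable* particles satisfies

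$$
H_{N'}\ge E .\tag{3}
$$

**Proposition 1.** *Along subsequences, the measures $R^{-6}\sum\rho(x,y)\delta_{(x/R,y/R)}$ converge, with all moments, to a positive semidefinite kernel $K$ with*

$$
0\le K(x,y)\le\sigma(x)\sigma(y).
$$

*In the rescaled coordinates $\nu=\lambda(1-|x|^2)$, and $\sigma=0$ for $\nu<0$, $\sigma=C$ for $0\le\nu<14$, and $\sigma=C(U\nu)^{-1/2}$ for $\nu\ge14$.*

*Proof.* We use $\langle A^\dagger[H,A]\rangle\ge0$ for three choices of $A$. The choice $A=a_x$ gives

$$
U\langle n_x(n_x-1)\rangle\le[\nu(x)-6]\langle n_x\rangle+\sum_{y\sim x}\sqrt{\langle n_x\rangle\langle n_y\rangle}.
$$

At the site of largest density this implies $\langle n_x\rangle\le5/4$. Where $\nu<0$ it gives $\langle n_x\rangle^{1/2}\le\frac6{6-\nu}\max_{y\sim x}\langle n_y\rangle^{1/2}$, so the density decays exponentially outside the cloud.

Write $a_x=\beta_x+d_x$, with $\beta=|0\rangle\langle1|$. The operator $d$ lowers the on-site energy by at least $3U/4$, and $[a,d]$ and $[a^\dagger,d]$ are bounded. Thus $A=d_x$ gives $\frac34U\|d_x\Psi\|^2\le C\|d_x\Psi\|$, that is, $\|d_x\Psi\|\le C/U$.

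Let $h_x$ be the probability that $x$ is empty. The choice $A=\beta_x^\dagger$ gives

$$
(\nu-6)h_x\le\sum_{y\sim x}\langle a_y^\dagger\beta_x\rangle\le\sum_{y\sim x}\tfrac12(h_x+h_y)+C/U .
$$

For $\nu\ge13$ it follows that $h_x\le\frac34\max_{y\sim x}h_y+C/(U\nu)$. Iteration gives $h_x\le C/(U\nu)+o(1)$ for $\nu\ge14$, as $R\to\infty$.

For any block $\Lambda$, commuting $\beta$ and $\beta^\dagger$ yields

$$
\Big\|\sum_{\Lambda}a_x\Psi\Big\|\le\sum_\Lambda\big(\|d_x\Psi\|+\sqrt{h_x}\big)+\sqrt{|\Lambda|}.
$$

The Cauchy–Schwarz inequality for pairs of small macroscopic blocks now gives the bound on $K$. ∎

In particular,

$$
P({\bf q})=\iint K(x,y)e^{i{\bf q}(x-y)}\,d^3x\,d^3y,\qquad \int_0^1\sigma(r)\,r\,dr\le\frac C\lambda,\qquad\int\sigma^2\,d^3x\le\frac C\lambda .\tag{4}
$$

The main task is a matching lower bound.

**Proposition 2.** *There are absolute constants $\delta,c>0$ such that $K(x,y)\ge c$ for almost all $x,y$ in the layer $\frac32\delta<\nu<\frac52\delta$ with $|x-y|>1$.*

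We will show that, after one atom is removed, the remaining positions do not reveal on which side of the cloud it was. To do so we pass the positions of atoms along a random chain. This mechanism is due to Peres and Sly [12], who used it for independently perturbed lattice points. It relies on the unpredictable paths of Refs. [13,14]; see also Ref. [15]. Proposition 2 is a counterpart of Ref. [10] for a trapped lattice gas. We claim no priority for the general strategy, but we use no result of Ref. [10].

Let $W$ be the path measure of the continuous-time walk with unit jump rate to each neighbor, started from counting measure, and let $g_s$ be its heat kernel. On any time window $[s_1,s_2]$, the $N$ labeled world lines have the Feynman–Kac probability law

$$
e^{(s_2-s_1)E}\,\Psi(\omega(s_1))\Psi(\omega(s_2))\,I(\omega)\prod_jW(d\omega_j)\,e^{\int\nu(\omega_j)ds},\qquad I=\prod_{i<j}e^{-U\int{\bf 1}(\omega_i=\omega_j)ds}.
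$$

At each time their positions have the law $\Psi^2$.

We fix absolute parameters in the order $p,A,B,\tau,M_0,M,b,\delta$. The parameters $p,\tau,\delta$ are sufficiently small and the others sufficiently large, each given its predecessors. Then we let $R\to\infty$. Put

$$
\xi=\delta^{-1/2},\qquad S=A\xi^2,\qquad L=B\xi,\qquad T=\tau L^2\le S,
$$

and take these to be integers. A *center* is a point $z$ with $0\le\nu(z)\le3\delta$. For a center, let

$$
\varphi_z(x)=e^{-|x-z|/\xi},\qquad \Delta_z(\omega)=\max_{|s|\le S}|\omega(s)-z|/\xi .
$$

A primed sum runs over distinct labels $j_1,\dots,j_k$.

**Lemma 1.** *Let $F_i\ge0$ be functionals of one path on $[-S,S]$, which may also depend on the $N-k$ unselected paths. If $W[F_ie^{5\Delta_{z_i}}]\le v_i$ for every configuration of those paths, then*

$$
\mathbb E{\sum}'\prod_{i=1}^kF_i(\omega_{j_i})\le\prod_{i=1}^k(C_A\,\delta\,v_i).\tag{5}
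$$

*Proof.* We first show that

$$
\mathbb E{\sum}'\prod_i\varphi_{z_i}(x_{j_i})\le(C\xi)^k.\tag{6}
$$

Put $\chi=\prod_{i\le k}\varphi_{z_i}(x_i)^{1/2}$. One jump changes $\chi$ by a relative amount $O(1/\xi)$. The eigenvalue equation therefore gives $\langle\chi\Psi|H_N-E|\chi\Psi\rangle\le C_0k\delta\|\chi\Psi\|^2$.

On the other hand, (3) applied to the other $N-k$ particles gives

$$
H_N-E\ge\sum_{i\le k}\big[-\nabla_i^2+\tfrac U2n^{(i)}-\nu(x_i)\big],
$$

where $n^{(i)}$ counts the other particles at $x_i$.

Effective resistances in a three-dimensional cube of side $r$ are bounded. Hence $\sum f^2\le Cr^3[\sum|\nabla f|^2+f(y)^2]$ for any site $y$ of the cube. Divide space into cubes with $r$ a suitable multiple of $\delta^{-1/3}$. Then $-\nabla_i^2+\frac U4n^{(i)}\ge(C_0+5)\delta$ on every cube containing another particle. The remaining $\frac U4n^{(i)}$ dominates $\nu(x_i)$ unless $n^{(i)}=0$.

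Combining these bounds, we find that $k\delta\|\chi\Psi\|^2$ is at most the expectation in $\chi\Psi$ of

$$
\sum_i\big[C\delta\,{\bf 1}(i\text{ is alone in its cube})+\lambda\,{\bf 1}(n^{(i)}=0,\ \nu(x_i)>4\delta)\big].
$$

Sum over the labels. At most one particle per cube contributes to the first term, and at most one per site to the second. Moreover $\sum_{\rm cubes}\max\varphi_z\le C\xi$, while $\lambda\sum_{\nu>4\delta}\varphi_z\to0$ as $R\to\infty$. Induction on $k$ gives (6).

Now extend the window by $\xi^2$ on each side, and drop all interactions of the $k$ selected paths. We have $\nu(x)\le3\delta+2\lambda|x-z|/R$. For large $R$, the potential therefore contributes at most $C_Ae^{\Delta_z}$ on $[-S,S]$.

On each extension, apply Jensen's inequality to the time integral of $\nu$. Then use the standard bounds $\sum_xg_s(x)e^{2|x|/\xi}\le C$ for $s\le\xi^2$, and $g_s(x)\le C\xi^{-3}e^{-2|x|/\xi}$ for $\xi^2/2\le s\le\xi^2$. The extension contributes at most $C\xi^{-3}\varphi_z(u)e^{2\Delta_z}$, where $u$ is its outer endpoint.

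The $i$th selected path thus integrates to at most $C_A\xi^{-6}v_i\varphi_{z_i}(u)\varphi_{z_i}(u')$. By (3), the unselected paths then contribute at most $\|\Phi\|^2$, where

$$
\Phi(X)=\sum_{u_1,\dots,u_k}\Psi(u_1,\dots,u_k,X)\prod_i\varphi_{z_i}(u_i).
$$

Cauchy–Schwarz and (6) give $\frac{N!}{(N-k)!}\|\Phi\|^2\le(C\xi^4)^k$, which proves (5). ∎

For a sum $f=\sum_\alpha f_\alpha$ of nonnegative one-path functionals we have $e^f\le1+\sum_\alpha f_\alpha e^f$. Expanding the product over particles and using (5) gives

$$
\mathbb E\,e^{\sum_jf(\omega_j)}\le\exp\Big(C_A\delta\sum_\alpha W[f_\alpha e^{f+5\Delta_{z_\alpha}}]\Big).\tag{7}
$$

Next we find nearly independent world lines throughout the layer. Divide the lattice into *cells* $\alpha$ of side $L$, with centers $z_\alpha$, and let $\alpha^+$ be the concentric cube of side $5L$. We consider only cells with $\alpha^+\subset\{\delta\le\nu\le3\delta\}$. Two cells are adjacent if they touch, even at a corner.

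A path *occupies the slot* $(x,n)$ if it visits $x$ during $[n,n+1]$. Paths with no common slot do not interact. A path occupying a slot is either at $x$ at time $n$ or jumps to $x$ during the interval. These paths therefore have $W$-measure at most 7, and apart from that one jump they move as free walks.

Given a family of paths, call $u\in\alpha$ *open* at time $-T$ if the following two conditions hold.

- **(O1)** No path of the family is within distance $b$ of $u$ at time $-T$.
- **(O2)** In $\alpha$ and in each adjacent cell, at least 95% of the sites $m$ have the following property. The free bridge from $(u,-T)$ to $(m,0)$ stays in $\alpha^+$ and avoids the slots of the family with probability at least $1/2$.

Openness at time $T$ is defined by time reversal. The *ends* of a path are its positions at times $\pm T$. A path is open if both ends are open with respect to all other paths.

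A *candidate* of $\alpha$ is a path with both ends in $\alpha$ that stays in $\alpha^+$ during $[-T,T]$. In each cell, mark $M$ candidates uniformly at random, or all of them if there are fewer.

**Lemma 2.** *For any set of $k$ cells, the probability that each has fewer than $M_0$ open marked paths is at most $p_1^k$, where $p_1\to0$ as $p\to0$.*

*Proof.* Suppose first that the cubes $\alpha^+$ are disjoint. We impose five successive conditions on a cell. For each one we show that it is the first to fail in all $k$ cells with probability at most $p^k$.

(a) *The paths occupy at least $c_1\xi^3$ slots in $D_\alpha\times[-S,S]$,* where $D_\alpha$ is the central cube of side $10\xi$.

Add one distinguishable particle to each $D_\alpha$, in its Dirichlet ground state $\psi$, whose kinetic energy is below $0.3\delta$. By (3), the expectation of $e^{-2S(H_{N+k}-E)}$ in this product state is at most 1. The stationary walk associated with $\psi$ occupies any given slot with probability at most $C\xi^{-3}$. If (a) fails and $c_1$ is small, this walk avoids all occupied slots with probability at least $1/2$. The added particle then contributes a factor of at least $e^A/2$. The probability in question is therefore at most $(2e^{-A})^k\le p^k$.

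(b) *At least $c_2\xi$ paths, called residents, stay in $\alpha$ during $[-S,S]$.*

Call a path irregular if it leaves $\alpha$ or makes more than $20S$ jumps. For an irregular path let $f_\alpha$ be $\theta\xi^{-3}$ times the number of its slots in $D_\alpha\times[-S,S]$, and otherwise let $f_\alpha=0$. Then $f\le\theta\xi^{-3}(2S+\text{number of jumps})$.

A free walk through $D_\alpha$ is irregular with probability tending to zero as $B\to\infty$ and $\delta\to0$. At fixed $\theta$ and $A$, the right side of (7) is therefore at most $e^k$. Choose $\theta$ with $e^{1-\theta c_1/2}\le p$. By Markov's inequality, irregular paths occupy more than $c_1\xi^3/2$ slots in all $k$ cubes with probability at most $p^k$. A regular path occupies at most $22S$ slots, so (b) follows from (a) with $c_2=c_1/(44A)$.

(c) *The total load of the paths is at most $C_3\xi$.*

The load of a path is $T^{-1}$ times the number of its slots in $\alpha^+\times[-T,T]$, plus the number of its ends in $\alpha^+$. Take $f_\alpha$ to be the load divided by $\xi$. Then $f\le C\xi^{-1}(1+T^{-1}\times\text{number of jumps in }[-T,T])$, and the right side of (7) is at most $e^{C_{A,B}k}$. Markov's inequality gives the claim, with $C_3$ independent of $\tau$.

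(d) *At most $c_2\xi/2$ residents fail to be open.*

Consider any family of load at most $C_3\xi$. Choose $u$ uniformly in $\alpha$, choose $m$ uniformly in the 27 cells of (O2), and join them by a free bridge. The bridge makes a bounded expected number of jumps per unit time. Averaging over $u$ at fixed $m-u$ shows that it occupies a given slot with probability at most $CL^{-3}$, uniformly in $\tau$.

The bridge therefore meets a slot of the family with probability at most $CC_3\xi T/L^3=CC_3\tau/B$. By the invariance principle for bridges, its probability of leaving $\alpha^+$ is also small when $\tau$, and then $\delta$, is small. Condition (O1) excludes at most $CC_3\xi b^3\ll L^3$ sites. By Markov's inequality, the fraction $\eta$ of sites of $\alpha$ that are not open can thus be made arbitrarily small through $\tau$.

Apply (5) with $F_\alpha$ the indicator that the path is a resident, that it has a non-open end, and that the unselected paths have load at most $C_3\xi$. Residents of the other cells never enter $\alpha^+$, so openness depends only on the unselected paths. We may take $v_\alpha=C_B\eta L^3$. The expected product of the $k$ counts, on the event (c), is then at most $(C_{A,B}\eta\xi)^k$. Markov's inequality gives the claim.

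(e) *At least $M_0$ marked paths are open.*

By (b)–(d), a fraction at least $c_2/(2C_3)$ of the candidates is open. Given the paths, the markings of different cells are independent. It suffices to take $M$ large.

Finally, any $k$ cells include $k/125$ cells with disjoint $\alpha^+$. If all of these fail, one fifth of them fail for the same reason. Hence $p_1=(5p^{1/5})^{1/125}$ works. ∎

We now restrict attention to $[-T,T]$ and condition on most of the configuration. Reveal all ends, the lists of candidates, the marks, and all unmarked paths. Also reveal every marked path that violates (O1). Then repeatedly reveal any marked path that violates (O2) with respect to the paths revealed so far.

Let $J$ be the set of paths that remain. It contains every open marked path. Call a cell *good* if it contains at least $M_0$ members of $J$, and *bad* otherwise. By Lemma 2, any $k$ specified cells are all bad with probability at most $p_1^k$.

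Each decision used only revealed information. The conditional law of the remaining paths is therefore

$$
d\mathbb P_J=Z^{-1}I(\omega)\prod_{j\in J}w_j(d\omega_j).
$$

Here $I$ includes only the interactions within $J$. The probability measure $w_j$ is the bridge between the ends of $j$, confined to $\alpha^+$ and weighted by the potential and by its interaction with the revealed paths.

From here on, constants may depend on $p,A,B,\tau$, but not on $M_0,M,b,\delta$. We have $g_T\le CL^{-3}$ everywhere and $g_T\ge cL^{-3}$ at distances $O(L)$. Together with (O2), this gives two properties.

- **(W1)** The law $\pi_j$ of the midpoint $\omega_j(0)$ under $w_j$ is at most $CL^{-3}$. It is at least $cL^{-3}$ on 90% of the cell of $j$ and of each adjacent cell.
- **(W2)** On either half of the window, $w_j$ is at most $C$ times the law of a free walk started from the corresponding end.

A *route* is a self-avoiding sequence of adjacent good cells. For two routes, with distances in units of $L$, put

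$$
\mathcal O(\Gamma,\tilde\Gamma)=\sum_{\alpha\in\Gamma,\ \tilde\alpha\in\tilde\Gamma}e^{-|\alpha-\tilde\alpha|}.
$$

**Lemma 3.** *Fix $\epsilon>0$, and take $M_0$ and $b$ large. Let $\Gamma,\tilde\Gamma$ be independent samples from a distribution on routes from $\alpha_0$ to $\alpha_1$. Fix a member of $J$ in each of these two cells. Let $P_0$ and $P_1$ be the conditional laws of the unordered set of all midpoints, with the first or the second member omitted. Then*

$$
\sum_X\sqrt{P_0(X)P_1(X)}\ge c\Big/\mathbb E\,e^{\epsilon\mathcal O(\Gamma,\tilde\Gamma)}.\tag{8}
$$

*Proof.* Along a route, choose a chain $\gamma=(j_0,\dots,j_n)$ of members of $J$, one per cell. The first and last are the fixed members, and the others are chosen uniformly and independently. Let $q_k$ be uniform on those sites of the cell of $j_k$ where both $\pi_{j_{k-1}}$ and $\pi_{j_k}$ obey the lower bound in (W1). These sites form at least 80% of the cell.

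Construct two configurations $\omega,\omega'$ by independent draws.

- For $1\le k\le n$, draw $m_k$ from $q_k$. Draw $\omega_{j_k}$ from $w_{j_k}$ and $\omega'_{j_{k-1}}$ from $w_{j_{k-1}}$, both conditioned to have midpoint $m_k$.
- Draw $\omega_{j_0}$ from $w_{j_0}$ and $\omega'_{j_n}$ from $w_{j_n}$.
- For $j\notin\gamma$, draw $\omega_j=\omega_j'$ from $w_j$.

Let $I_\gamma$ be the product of those pair factors in $I$ that involve a member of $\gamma$. Reweight the construction by $I(\omega)I_\gamma(\omega')=I(\omega')I_\gamma(\omega)$, and normalize by the mean $Z_\gamma$ of this weight.

The midpoints of $\omega$ without $j_0$ coincide with those of $\omega'$ without $j_n$. Let $\Pi$ be the law of this common set, averaged over $\gamma$.

The marginal of $\omega$ has density

$$
\mathcal M_\gamma(\omega)=\frac Z{Z_\gamma}\,\mathbb E[I_\gamma(\omega')\mid\omega]\prod_{k=1}^n\frac{q_k(m_k)}{\pi_{j_k}(m_k)}
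$$

with respect to $\mathbb P_J$, where the conditional expectation refers to the draws before reweighting. For two chains,

$$
\mathbb E_J[\mathcal M_\gamma\mathcal M_{\tilde\gamma}]=\frac{Z\,Z_{\gamma\tilde\gamma}}{Z_\gamma Z_{\tilde\gamma}}\prod_{j\in\gamma\cap\tilde\gamma,\ j\ne j_0}\kappa_j,\qquad\kappa_j=\sum_m\frac{q(m)\tilde q(m)}{\pi_j(m)} .\tag{9}
$$

Here $q,\tilde q$ are the laws assigned to the midpoint of $j$ by the two chains. Their supports share 60% of a cell, so $c\le\kappa_j\le C$. The quantity $Z_{\gamma\tilde\gamma}$ is the mean of $I(\omega)I_\gamma(\omega')I_{\tilde\gamma}(\omega'')$ in the construction with both sets of new paths. In it, a shared midpoint has the law $q\tilde q/(\kappa_j\pi_j)$.

Each of the four partition functions in (9) is the mean of a product $\prod(1+f_{ij})$, with $-1\le f_{ij}\le0$, over pairs of independent *units*. Unit $j$ consists of $\omega_j$ and the new paths tied to its midpoint. Each new path of $j_n$ is a separate unit. A unit can interact with at most $D=CM$ others.

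Interacting paths belong to different units and to different particles. By (O1) their ends are more than $b$ apart. By (W1) each has a law at most $C$ times the corresponding $w_j$. By (W2) and transience of the walk, they meet with probability at most $C/b$. Hence $\mathbb P(f_{ij}\ne0)\le C/b$.

A connected graph on $s\ge2$ units contains $s/4D$ disjoint edges. The Mayer weight of a connected set of $s$ units is therefore at most $2^{Ds}(C/b)^{s/4D}$. For large $b$, the Kotecký–Preiss theorem [16] expresses the logarithm of each partition function as a sum $\sum_Y\phi(Y)$ over connected sets of units. Here $\phi(Y)$ depends only on the units in $Y$. For any prescribed $C'$, the sum $\sum_{Y\ni j}|\phi(Y)|e^{C'|Y|}$ tends to zero as $b\to\infty$.

In the ratio in (9), all terms cancel except those with $Y$ meeting both chains. Such a set has size at least a constant times the distance between the two meeting points. The ratio is thus at most $e^{\epsilon\mathcal O/2}$.

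In a cell common to the two routes, the chains choose the same particle with probability at most $1/M_0$, except at the two end cells. The product of the $\kappa_j$ therefore has mean at most $C(1+C/M_0)^{|\Gamma\cap\tilde\Gamma|}\le Ce^{\epsilon\mathcal O/2}$.

Discarding information cannot increase the second moment of a density. Hence $f_0=d\Pi/dP_0$ satisfies

$$
\mathbb E_\Pi f_0=\mathbb E_{P_0}f_0^2\le C\,\mathbb E\,e^{\epsilon\mathcal O}.
$$

The same argument applies to $\omega'$, with the chains read backwards, and bounds $f_1=d\Pi/dP_1$. The only difference is that $q$ and $\tilde q$ may lie in different cells, in which case (9) vanishes. Finally,

$$
\sum_X\sqrt{P_0P_1}\ge\mathbb E_\Pi(f_0f_1)^{-1/2}\ge(\mathbb E_\Pi f_0\;\mathbb E_\Pi f_1)^{-1/2}.\qquad∎
$$

**Lemma 4.** *Let $p_1$ and $\epsilon$ be small absolute constants. Suppose that the centers of $\alpha_0,\alpha_1$ lie in the layer $\frac32\delta<\nu<\frac52\delta$, more than $R$ apart. With probability at least $1/4$, the good cells admit a distribution on routes from $\alpha_0$ to $\alpha_1$ with $\mathbb E\,e^{\epsilon\mathcal O}\le C$.*

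*Proof.* Measure lengths in units of $L$. Join the two centers by a curve whose direction from the origin follows a shortest great-circle arc while its radius changes linearly. Choose points $x_0,\dots,x_{2^m}$ on it, with steps below $1/2$ and $|x_n-x_{n'}|\ge c|n-n'|$. Following the idea of Refs. [13,14], set

$$
y_n=x_n+a\sum_{i<m}2^{3i/4}Y_i(n).
$$

Here $Y_i$ interpolates linearly between independent uniform vectors in $[-1,1]^3$, placed at the multiples of $2^i$. The values at $0$ and $2^m$ are zero.

For a small absolute $a$, the steps of $y_n$ are below 1 and $|y_n-y_{n'}|\ge c|n-n'|$. The displacement is $O(R^{3/4})$, which is much less than the thickness of the layer.

Fix a second such curve $\tilde y$ and put $V(y)=\sum_ne^{-|y-\tilde y_n|/2}$. This function is bounded, and its average over any cube of side $r$ is at most $Cr^{-2}$.

Let $\mathcal F_n$ be generated by the level-$i$ vectors placed below $n+2^i$, for all $i$. These determine $y_0,\dots,y_n$. For $n'>n$, put $k=\min(n'-n,2^m-n')$. If $k\ge2$, choose $i$ with $k/4<2^i\le k/2$. The level-$i$ vector nearest to $n'$ is independent of $\mathcal F_n$, and it spreads $y_{n'}$ over a cube of side at least $ck^{3/4}$. Therefore

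$$
\mathbb E[V(y_{n'})\mid\mathcal F_n]\le C(1+k)^{-3/2}.
$$

The sum over $n'$ is bounded uniformly in $n$. Iteration gives $\mathbb E(\sum_nV(y_n))^l\le l!\,C^l$, and so

$$
\mathbb E\,e^{\epsilon_0\sum_nV(y_n)}\le2\tag{10}
$$

for an absolute $\epsilon_0>0$.

It remains to avoid the bad cells. At most $C^s$ connected sets of $s$ cells contain a given cell. Hence, with probability at least $1/2$, no bad cluster has more than $R^{1/2}$ cells, and neither end cell lies in or is enclosed by one.

The exterior boundary of a finite cluster is connected [17], and it consists of good cells. On the above event, follow the cells of $y$, go around each bad cluster along this boundary, and erase loops. This produces a route $\Gamma$. In the same way $\tilde y$ produces $\tilde\Gamma$.

Pairs of cells lying on the original curves contribute at most $C\sum_nV(y_n)$ to $\mathcal O$. Charge each other pair to the larger of the clusters being bypassed. A cluster $X$ met by $y$ receives at most

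$$
t(X)=C|X|\min\{1,\ e^{C|X|-{\rm dist}(X,\tilde y)/2}\}.
$$

Distinct clusters are disjoint. Expanding $\prod_X[1+(e^{2\epsilon t(X)}-1)]$ and averaging over the bad cells gives at most

$$
\exp\sum_{X\text{ connected, meeting }y}p_1^{|X|}\big(e^{2\epsilon t(X)}-1\big)\le\exp\Big(C\epsilon\sum_nV(y_n)\Big).
$$

The same bound holds with the curves exchanged. By Cauchy–Schwarz and (10), $e^{\epsilon\mathcal O}$ has a bounded mean on the above event, averaged over curves and bad cells. Markov's inequality completes the proof. ∎

*Proof of Proposition 2.* Let $m_i(X)=N\sum_{x\in\alpha_i^+}\Psi(x,X)^2$, where $X$ denotes the other $N-1$ positions. Since $\Psi\ge0$,

$$
\sum_{x\in\alpha_0^+,\ y\in\alpha_1^+}\rho(x,y)\ge\sum_X\sqrt{m_0(X)m_1(X)} .
$$

As a measure on unordered sets, $m_i$ dominates the average of $P_i$ over the event of Lemma 4. By Cauchy–Schwarz and (8), the right side is at least a positive constant. The cell size $L$ is itself an absolute constant. Summing over pairs of cells gives $K\ge c$. ∎

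We now turn to the momentum distribution. The layer of Proposition 2 has volume of order $1/\lambda$. Since $K\ge0$, part 1 of the Theorem follows from that proposition and (4).

The satellites arise because the distribution of separations $x-y$ ends abruptly at the diameter of the cloud. The next lemma exploits this without assuming that $K$ is smooth or that it factorizes.

**Lemma 5.** *Let $g(q)=\int h(s)e^{iqs}ds$, with $h$ supported in $[-2,2]$. Suppose that for some $a>0$ and $Q\geq1$, the function $G(u)=h(2-u/Q)/a$ satisfies $|G(u)|\le C(1+|u|)$ everywhere and $G\ge c$ on $[1,2]$. Then*

$$
\int_Q^{2Q}\big(|g'|+|g|/Q\big)\,dq\ge c'a,
$$

*where $c'>0$ depends only on $c$ and $C$.*

*Proof.* For $\zeta\in C_c^\infty(1,2)$ and $\hat\zeta(u)=\int\zeta(v)e^{-iuv}dv$,

$$
\int g(q)e^{-2iq}\zeta(q/Q)\,dq=a\int G(u)\hat\zeta(u)\,du .
$$

The function $G$ is nonzero and vanishes for $u<0$. Its Fourier transform is therefore the boundary value of a nonzero function analytic in a half-plane, and cannot vanish on an interval. So the right side is nonzero for some $\zeta$.

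The functions $G$ that obey the two bounds and vanish for $u<0$ form a weak-* compact set. Hence a fixed finite list of test functions $\zeta$ gives a uniform lower bound on the modulus of the right side. Integrating $e^{-2iq}$ by parts on the left finishes the proof. ∎

Write the density of $r=|x-y|$ under $K$ as $rh(r)$, and extend $h$ to an odd function. Then

$$
2iq\bar P(q)=\int h(s)e^{iqs}ds .
$$

For uniform points on spheres of radii $s$ and $s'$, the distance has density $r/(2ss')$ on $[|s-s'|,s+s']$. Propositions 1 and 2 thus give

$$
|h|\le C\lambda^{-2},\qquad h(r)=0\ \ (r>2),\qquad h(r)\ge c\lambda^{-2}\ \ (1<r<2-1/\lambda).\tag{11}
$$

By (11) and the last bound in (4),

$$
\int_0^\infty q^2\bar P(q)e^{-q^2/Q^2}dq=CQ^3\iint K(x,y)e^{-Q^2|x-y|^2/4}\le C\min(Q\lambda^{-2},\lambda^{-1}).
$$

Since $\bar P\ge0$, it follows that

$$
\int_{Q/4}^{5Q}\bar P\,dq\le C\lambda^{-2}\min(1/Q,\lambda/Q^2).\tag{12}
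$$

The Fourier spectrum of $\bar P$ lies in $[-2,2]$. So $\bar P'$ is the convolution of $\bar P$ with a fixed rapidly decreasing function. The variation of $\bar P$ on $[Q/2,4Q]$ is consequently at most a constant times the left side of (12), plus $CP(0)Q^{-3}$. This proves part 2.

For $Q_0\le Q\le\lambda$, Lemma 5 applies to (11) with $a=\lambda^{-2}$. Together with (12), it shows that the variation of $\bar P$ on $[Q,2Q]$ is at least $c\lambda^{-2}/Q$, once $Q_0$ is large. By (12), there is also a point $q_1\in[Q/2,Q]$ with $\bar P(q_1)\le C\lambda^{-2}/Q^2$. The total rise on $[q_1,2Q]$ is at least half the variation minus $\bar P(q_1)/2$. Hence $F(Q)\ge c/Q$.

To count the maxima we bound their individual heights. The kernel $K/\sqrt{\sigma(x)\sigma(y)}$ is positive semidefinite, with trace at most $\int\sigma\le C/\lambda$. Expand $\sin(q|x-y|)/(q|x-y|)$ in spherical harmonics, and use the bound $|j_l(s)|\le Cs^{-5/6}$, which is uniform in $l$ [18]. This gives

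$$
\bar P(q)\le\frac C\lambda\sup_l\int_0^1\sigma(r)j_l(qr)^2r^2dr\le C\lambda^{-2}q^{-5/3}.
$$

A total rise of $c\lambda^{-2}/Q$ therefore needs at least $cQ^{2/3}$ separate rising stretches. This proves part 3.

For a cut along ${\bf e}$, let $h$ instead be the density of ${\bf e}\cdot(x-y)$ under $K$. The integral of $\sigma$ over any plane is at most $C/\lambda$. Every plane at distance less than $1-1/(2\lambda)$ from the origin cuts the layer of Proposition 2 in an area $\pi\delta/\lambda$. Thus

$$
h(s)\le C\lambda^{-2}(2-|s|)_+,\qquad h(2-u)\ge c\lambda^{-2}(u-1/\lambda)\quad(1/\lambda<u<1).
$$

For $Q\le\lambda/2$, Lemma 5 applies with $a=\lambda^{-2}/Q$. The variation of $P(q{\bf e})$ on $[Q,2Q]$ is then at least

$$
\frac{c\lambda^{-2}-\mathcal E(Q)}Q,\qquad \mathcal E(Q)=\int_{Q/2}^{4Q}P(q{\bf e})\,dq .
$$

Because $P\ge0$ and $h$ is bounded, $\int P(q{\bf e})dq\le2\pi\sup h\le C\lambda^{-2}$. So $\mathcal E(Q)\le c\lambda^{-2}/10$ for all but a bounded number of dyadic $Q$.

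For the remaining $Q$, choose $q_1\in[Q/2,Q]$ and $q_2\in[2Q,4Q]$ at which the cut is at most $2\mathcal E(Q)/Q$. Without an interior maximum, the variation between these points could not exceed $4\mathcal E(Q)/Q$. A maximum therefore exists, and the total rise is bounded below as before. This proves part 4 and completes the proof of the Theorem.

The criterion for a Mott core follows from parts 2 and 3. As usual, the Mott domain is the region where the local chemical potential lies in the Mott lobe of the uniform model. That lobe contains the range $\nu_*\le\nu\le U/4$, for an absolute constant $\nu_*$. Indeed, the on-site excitation energy is at least $(\nu-6)(n-1)^2$, while the hopping on a bond is bounded by $n_x+n_y$. A gapped product ground state stays nondegenerate and gapped under local perturbations with a small relative form bound [19], and number conservation keeps its filling at one.

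Consider the test

$$
QF(Q)\ge c ,\tag{13}
$$

with the constant $c$ of part 3. Every cloud with $\lambda\ge Q\ge Q_0$ passes it. Conversely, by part 2, a cloud that passes it has $\lambda\ge cQ/C$. Once $Q$ exceeds an absolute constant, passing the test therefore implies a Mott core of radius $R[1-O(1/Q)]$. A cloud without a Mott core has $\lambda\le\nu_*$, so any satellites it shows obey $F(Q)\le C/Q^2$.

For $\lambda\ge Q_0$, the largest $Q$ that passes the test measures $\lambda$ up to a constant factor. Since derivatives of the line shape converge, the bounds on $F$ also hold, with adjusted constants, in every sufficiently wide finite trap.

The result has several limits. It concerns grand-canonical ground states with $1\le\lambda\le U/4$, and does not cover positive temperature or several Mott shells. Our constants are not explicit and would be far from realistic values. The test (13) certifies a well-developed core; it does not locate the exact point where the core first appears. Coherence is proved in the dilute outer layer of the shell, which fixes the order of the satellite heights but not their exact values. Finally, we treat the ideal three-dimensional momentum distribution, of the kind approached by single-atom detection [20]. Column integration and corrections from the expansion [4,21] are separate questions.

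In conclusion, the satellite peaks predicted in Ref. [4] exist in the three-dimensional Bose-Hubbard model at arbitrarily large atom number, along every direction, when the Mott core is large. They result from coherence between opposite sides of the superfluid shell. Their total height per octave decays as $1/Q$ up to the ratio of the cloud radius to the shell thickness. In the regime studied, no cloud without a Mott core can sustain this decay.

---

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998).

[3] M. Greiner *et al.*, Nature **415**, 39 (2002).

[4] V. A. Kashurnikov, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. A **66**, 031601(R) (2002).

[5] L. Pollet, S. Rombouts, K. Heyde, and J. Dukelsky, Phys. Rev. A **69**, 043601 (2004).

[6] S. Wessel, F. Alet, M. Troyer, and G. G. Batrouni, Phys. Rev. A **70**, 053615 (2004).

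[7] S. Bergkvist, P. Henelius, and A. Rosengren, cond-mat/0404395 (for one dimension).

[8] R. A. Barankov, C. Lannert, and S. Vishveshwara, Phys. Rev. A **75**, 063622 (2007).

[9] T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[11] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[12] Y. Peres and A. Sly, arXiv:1409.4490.

[13] I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. **26**, 1198 (1998).

[14] O. Häggström and E. Mossel, Ann. Probab. **26**, 1212 (1998).

[15] C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[17] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[18] L. J. Landau, J. London Math. Soc. **61**, 197 (2000).

[19] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

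[20] H. Cayla *et al.*, Phys. Rev. A **97**, 061609(R) (2018).

[21] F. Gerbier *et al.*, Phys. Rev. Lett. **101**, 155303 (2008).
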